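# Polynomial-Time Structure Estimation and Minimax Parameter Estimation of Exponential-Family Random Graph Models With Unknown Block Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single random graph on $n$ nodes with unknown blocks and dependent edges within blocks. Earlier work established the consistency of an intractable estimator of the blocks and left the estimation of parameters open. We address both problems.

First, if between-block edge probabilities are at most $n^{\delta-1}$, a polynomial-time algorithm recovers all blocks exactly, provided that each block of size $m$ has edge expansion at least $Cm^{\delta+\epsilon}$. Nothing else is assumed within blocks, and the number and sizes of blocks are unknown. For blocks of at most $\sqrt n$ nodes, the exponent $\delta$ is optimal under the dense versus random conjecture.

Second, blocks of bounded size cannot be recovered consistently, yet the parameters may be estimable. We determine the order of the Fisher information, up to a bounded term, for every within-block distribution with full support. For the transitive edge model, this yields the minimax rate and the level of sparsity at which consistent estimation becomes possible.

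## 1. Introduction

Exponential-family random graph models [16, 17] describe networks whose edges depend on each other, for instance because people with a common friend tend to be friends. Such networks are usually observed once, and inference from one graph can fail when dependence is unrestricted [13]. Schweinberger and Handcock [22] proposed to partition the nodes into blocks and to confine dependence to the blocks. If the blocks are observed, maximum likelihood estimators are consistent, with known rates and normal approximations [23, 25].

For unobserved blocks, Schweinberger [21] proved that a restricted maximum likelihood estimator classifies most nodes correctly. That result requires a known number of blocks, blocks of fewer than $\sqrt n$ nodes, a graph that is not too sparse, and an identifiability condition. It leaves two problems open: the estimator cannot be computed, and nothing is proved about the parameters. In practice, one fits a stochastic block model and then estimates dependence within the fitted blocks [3]. We know of no consistency result for that procedure in this setting.

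### 1.1 Recovery of blocks in polynomial time

Suppose that a node has about $n^\delta$ neighbors outside its block. In stochastic block models with blocks of size $m\le\sqrt n$, polynomial-time recovery is believed to become possible when within-block degrees exceed $m^\delta$ [9, 10, 14]. This is the *log-density threshold*. For small blocks it lies far below the threshold $n^{\delta/2}$ of spectral methods.

Theorem 1 shows that the same exponent suffices **for every form of dependence within blocks**. The within-block subgraphs may even be chosen by an adversary, as long as they have no sparse cut.

The known algorithms at this threshold count copies of a prescribed subgraph, and dependence undermines them in two ways. A well-connected block need not contain the prescribed subgraph. A very dense block can also create many copies that extend beyond the block. We use a different approach: we pack small dense subgraphs, localize the packing by short random walks, and merge nodes only when an expanding subgraph certifies that they share a block.

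### 1.2 Estimation of parameters without recovery

Large networks with bounded degrees and many triangles arise from these models when blocks have bounded size. The blocks then cannot be estimated consistently, so recovery cannot be the route to estimating parameters.

Theorem 2 determines how much information about the parameters remains. It is carried by finitely many signed subgraph counts. The count of a graph $H$ contributes in inverse proportion to the expected number of copies of $H$. In the transitive edge model with blocks of size $L\ge5$, consistent estimation turns out to be possible precisely when between-block edge probabilities are of smaller order than $n^{-2/(L+1)}$. In sufficiently sparse graphs the rate is $n^{-1/2}$, as it is with known blocks.

Section 2 describes the models, Sections 3 and 4 state the results, and Section 5 proves the two theorems. Auxiliary results are proved in the appendix.

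### 1.3 Related literature

The log-density threshold originates with Bhaskara et al. [4], who studied a single dense subgraph. For stochastic block models with many blocks, Chin et al. [14] identified the threshold in the sparse case. Carpentier, Giraud and Verzelen [9, 10] proved a low-degree lower bound at all densities and attained it up to logarithmic factors for rational $\delta$. These results on block models assume independent edges. Arbitrary edges within blocks are allowed in [5, 20], where the methods are spectral or semidefinite. To our knowledge, no earlier method recovers such blocks at the log-density threshold.

Our algorithm uses a theorem of Janzer, Sudakov and Tomon [18], which builds on Bukh and Conlon [8]. Its linear program adapts that of Charikar [12], its random walks follow Arora, Barak and Steurer [2], and its recursive cutting follows [19]. Removing large blocks before small ones appears in [1].

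Subgraph counts are used for estimation in [6, 11], and signed counts for testing in [7]. Wee and Mao [26] analyze the detection of planted matchings, which correspond to blocks of size two. Our bound on the Fisher information represents the score through a statistic of the latent variables, a device related to the duality argument of Sohn and Wein [24].

## 2. Random graph models with block structure

Let $X$ be an undirected random graph on $\{1,\dots,n\}$ with binary edges. The nodes are partitioned into unknown blocks $A_1,\dots,A_K$.

**Definition [22].** A model has *local dependence* if the within-block subgraphs and the individual between-block edge variables are mutually independent.

### 2.1 Examples

The *transitive edge model* gives a within-block subgraph $g$ the probability
$$
P_\theta(g)\propto\exp\{\theta_1\,\mathrm{edges}(g)+\theta_2\,\mathrm{trans}(g)\},\tag{2.1}
$$
where $\mathrm{trans}(g)$ counts the edges of $g$ that lie in a triangle. The *geometrically weighted shared partner model* replaces $\mathrm{trans}(g)$ by a sum over edges, in which an edge with $t$ shared partners has weight $\theta_3[1-(1-1/\theta_3)^t]$. Stochastic block models are the case $\theta_2=0$.

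### 2.2 Notation

For a graph $G$, we write $e_G(S)$ for the number of edges inside $S$, $e_G(S,S')$ for the number between disjoint sets $S$ and $S'$, and $\mathrm{vol}_G(S)$ for the sum of degrees over $S$. If $G$ has $m\ge2$ nodes, its *edge expansion* is
$$
h(G)=\min_{0<|S|\le m/2}\frac{e_G(S,S^c)}{|S|}.
$$
We write $h(A)$ for the expansion of the subgraph of $X$ induced by $A$. The letters $c,C$ denote positive constants that do not depend on $n$.

## 3. Exact recovery of block structure

### 3.1 Assumptions

Fix rational numbers $\delta\ge0$ and $\epsilon>0$ with $\delta+\epsilon<1$. The only distributional assumption concerns between-block edges.

**[C.1]** For every set $F$ of between-block pairs, the probability that all pairs in $F$ are edges is at most $q^{|F|}$, where $q=n^{\delta-1}$.

Models with local dependence satisfy [C.1] when their between-block edge probabilities are at most $q$.

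### 3.2 Main results

**Theorem 1.** *There exist a constant $C=C(\delta,\epsilon)$ and a deterministic algorithm, with input $X$ and running time $O(n^C)$, such that the following holds under [C.1] for all large $n$. With probability at least $1-1/n$, if every block $A$ with at least two nodes satisfies*
$$
h(A)\ge C\,|A|^{\delta+\epsilon},\tag{3.1}
$$
*then the algorithm returns exactly the partition $\{A_1,\dots,A_K\}$.*

The exceptional event depends only on the between-block edges. The within-block edges may therefore depend on them in any way.

**Corollary 1.** *Assume [C.1]. Suppose that in each block $A_k$ with at least two nodes, each edge has conditional probability at least $p_k$ given the other edge variables of the block, where*
$$
p_k|A_k|\ge4C|A_k|^{\delta+\epsilon}+64\log n .
$$
*For large $n$, the algorithm then recovers all blocks with probability at least $1-2/n$. With the same probability, any estimator computed from the recovered blocks equals the estimator computed from the true blocks.*

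*Remark 1. Strong transitivity.* In both models of Section 2.1, assume $\theta_2\ge0$ and, where present, $\theta_3\ge1$. Adding an edge never decreases the second statistic, so Corollary 1 applies with $p_k=\mathrm{logit}^{-1}(\theta_1)$. The parameter $\theta_2$ may be arbitrarily large and may vary between blocks. If $\theta_1$ is bounded below, blocks of size a large constant times $\log n$ suffice for every $\delta<1$. Whenever the assumptions of [23, 25] hold as well, their rates and normal approximations carry over to unknown blocks.

*Remark 2. Sharpness.* Let $G(n,q)$ denote the Bernoulli random graph. Fix $0<\delta<1$, a small $\epsilon>0$, and $m=\lfloor n^\beta\rfloor$ with $0<\beta\le1/2$. The dense versus random conjecture [4, 15] asserts that no polynomial-time test distinguishes $G(n,n^{\delta-1})$ from the same graph with $G(m,m^{\delta-\epsilon-1})$ planted on $m$ random nodes.

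The planted model satisfies [C.1], with singletons as its other blocks. With high probability, its large block has expansion at least $m^{\delta-\epsilon}/4$, by the proof of Corollary 1. Under the null, every set of $m$ nodes has average degree $O(qm+\log n)=o(m^{\delta-\epsilon})$ with high probability. Recovering the block would therefore give a test. Thus, under the conjecture, the exponent in (3.1) cannot be lowered below $\delta$. For blocks of equal expected size, [9] gives a low-degree lower bound at the same exponent. We do not claim optimality for blocks larger than $\sqrt n$.

## 4. Estimation of parameters when blocks cannot be recovered

### 4.1 Assumptions

**[C.2]** The model has local dependence, and all blocks have the same fixed size $L\ge2$. The within-block subgraphs have a common distribution $P$, which is invariant under relabeling and gives each graph probability at least $p_0>0$. Between-block edges have probability $q$, where $1/n\le q\le1/2$.

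Constants in this section may depend on $L$ and $p_0$. We draw the partition uniformly at random and write $\mathbb P$ for the resulting distribution of $X$. Lower bounds under $\mathbb P$ are minimax lower bounds over partitions. Our estimators ignore node labels, so their errors have the same distribution for every partition.

Under [C.2] the blocks cannot be estimated consistently. Indeed, with $\gamma=p_0/2$,
$$
P=\gamma\,G(L,q)+(1-\gamma)R,\tag{4.1}
$$
where $R$ is a distribution with $R(g)\ge p_0/2$ for all $g$. About a fraction $\gamma$ of the blocks are drawn from the first component. Given the set of nodes in these blocks, their partition is uniform and independent of $X$. Any estimator with blocks of size at most $L$ therefore misclassifies a positive fraction of the nodes.

For a graph $H$, define the signed count and the corresponding block moment by
$$
Z_H(q)=\sum_{\phi}\prod_{ij\in H}(X_{\phi(i)\phi(j)}-q),\qquad
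\mu_H(P,q)=\frac1L\sum_gP(g)\sum_{\phi}\prod_{ij\in H}(g_{\phi(i)\phi(j)}-q).
$$
Here $\phi$ ranges over injections of the nodes of $H$ into $\{1,\dots,n\}$ and $\{1,\dots,L\}$, respectively. The moment is linear in $P$. It equals $1$ for a single node and $0$ when $H$ has more than $L$ nodes. Define also
$$
\Phi_H=\max_\pi\;n^{|\pi|}q^{e_H(\pi)},
$$
where $\pi$ ranges over partitions of the nodes of $H$ into parts of size at most $L$, and $e_H(\pi)$ counts edges between parts. This is the order of the expected number of copies of $H$ in $X$.

Let $\mathcal H$ be the finite set of isomorphism types of connected graphs with at least one edge that either have at most $L$ nodes, or fall into two such pieces when some bridge is removed. A piece may be a single node. Since $nq\ge1$, we have $\Phi_H\ge n$ for all $H\in\mathcal H$.

### 4.2 Main results

Consider a differentiable curve $s\mapsto(P_s,q_s)$ of models satisfying [C.2]. At a point $(P,q)$ of the curve, let $(\dot P,\dot q)$ be the derivative and $I=\sum_x\dot{\mathbb P}(x)^2/\mathbb P(x)$ the Fisher information. Put
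$$
g_H=\mu_H(\dot P,q)+(n-L)\,\dot q\sum_{\text{bridges of }H}\mu_{H'}(P,q)\,\mu_{H''}(P,q),\qquad
J=n^2\sum_{H\in\mathcal H}\frac{g_H^2}{\Phi_H},
$$
where $H'$ and $H''$ are the pieces left by removing the bridge.

**Theorem 2.** *Assume [C.2] and let $n$ be large.*

*(a) For every such curve,*
$$
cJ\;\le\;I\;\le\;C\left(J+\|\dot P\|_1^2+n^2\dot q^2\right).
$$

*(b) For every $H\in\mathcal H$, uniformly over the models in [C.2],*
$$
Z_H(q)/n=\mu_H(P,q)+O_{\mathbb P}\big(\sqrt{\Phi_H}/n\big).
$$
*If $H$ has no bridge, the same holds with $Z_H(\hat q)$ in place of $Z_H(q)$, where $\hat q$ is the observed edge density.*

**Corollary 2.** *Consider model (2.1) with blocks of fixed size $L\ge5$ and $\theta$ in a compact rectangle $\Theta$ with nonempty interior. Let $0<\alpha\le1$, and let both the blocks and $q\in[n^{-\alpha},2n^{-\alpha}]$ be unknown. Set*
$$
r_n^2=\max\left\{n^{-1},\;n^{(L-2)(1-\alpha(L+1)/2)}\right\}.
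$$
*A polynomial-time estimator satisfies $\|\hat\theta-\theta\|=O_{\mathbb P}(r_n)$ uniformly. Conversely, for large $n$, every estimator has error at least $c\min(1,r_n)$ with probability at least $1/4$ at some parameter value. In particular, uniformly consistent estimation is possible if and only if $\alpha>2/(L+1)$.*

*Remark 3. Other parameterizations.* Suppose that $q$ is known, and set
$$
\rho(P,P')^2=n^2\sum_{H\in\mathcal H}\frac{(\mu_H(P,q)-\mu_H(P',q))^2}{\Phi_H}.
$$
By (b), matching the signed counts gives an estimator within $\rho$-distance $O_{\mathbb P}(1)$ of the truth, in any canonical or curved family. Integrating (a) along the segment from $P$ to $P'$ gives $\|\mathbb P-\mathbb P'\|_1\le C(\rho(P,P')+\|P-P'\|_1)$. Thus $\rho$ describes, up to constants, the finest local resolution available to any estimator.

*Remark 4. Bounded degrees and unequal blocks.* The proof of (b) also applies to blocks of unequal sizes at most $L$, with $n\mu_H$ replaced by the sum of the block contributions. If $nq$ is bounded, then $\Phi_H=O(n)$ for connected $H$.

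Suppose that a positive fraction of nodes lie in blocks of size $L$ with distribution $P\propto\exp\langle\eta,s(\cdot)\rangle$. Supergraphs of a connected bridgeless graph on $L$ nodes are again bridgeless. Inclusion–exclusion therefore estimates the ratios $P(g)/P(g')$ for all such graphs at rate $n^{-1/2}$. If the vectors $s(g)$ of these graphs have full affine span, this estimates $\eta$ at rate $n^{-1/2}$ without evaluating a normalizing constant.

## 5. Proofs of main results

### 5.1 Exact recovery

We use the following result [18, Theorem 1.4]. For every $s>2$ and $\epsilon'>0$ there is an integer $r_0$ such that, for large $m$, every graph on $m$ nodes with average degree at least $m^{1-2/s+\epsilon'}$ has a nonempty subgraph on at most $r_0$ nodes with average degree at least $s$.

Take $s=2/(1-\delta-\epsilon/2)$ and $\epsilon'=\epsilon/4$, and set
$$
r=r_0\lceil4/\epsilon\rceil,\qquad\zeta=\epsilon/10,\qquad t=\lceil4/\zeta\rceil,\qquad b(m)=(8/\zeta)\,m^{\delta+\zeta}.
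$$
A *witness* is a graph with $v\le r$ nodes and at least $(v+2)/(1-\delta)$ edges. Let $B$ be the graph of between-block edges. We need four lemmas.

**Lemma 1.** *Under [C.1] and for large $n$, with probability at least $1-1/n$:*

*(i) $2e_B(T)<b(|T|)\,|T|$ for every nonempty set $T$;*

*(ii) every node has fewer than $b(|A|)$ neighbors in each block $A$ other than its own;*

*(iii) $B$ contains no witness.*

**Lemma 2.** *For large $m$, every graph with $m$ nodes and at least $dm$ edges, where $d\ge m^{\delta+\epsilon}$, contains at least $dm/r^2$ edge-disjoint witnesses.*

**Lemma 3.** *Let $Y$ be a graph, identified with its adjacency matrix, and let $a>0$. Put $d_u=\deg_Y(u)+a$, $D=\mathrm{diag}(d_u)$ and $d(S)=\sum_{u\in S}d_u$. Suppose that a nonempty set $S$ satisfies $2e_Y(S)\ge c\,d(S)$ and $d(S)\le3a\ell$, where $0<c\le1$. Put $\kappa=c(3\ell)^{-1/(2t)}$. Then, for some node $u$ and some $0\le j<t$, the vector*
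$$
\varphi=D^{-1}(YD^{-1})^j(\mathrm{Id}+YD^{-1})\mathbf 1_u\tag{5.1}
$$
*has a nonempty upper level set $T$ with*
$$
|T|\le384\,\kappa^{-4}c^{-2t}\ell,\qquad e_Y(T)\ge\kappa^4a|T|/32 .
$$

**Lemma 4.** *In a graph with $m$ nodes and at least $dm>0$ edges, one can find in polynomial time a subgraph $G$ with at least two nodes and $h(G)\ge d/(1152\log_2^2m)$.*

**The algorithm.** Let $\ell_0$ be a sufficiently large constant depending on $\delta$ and $\epsilon$. The algorithm maintains a set $V$ of active nodes, partitioned into *clusters*. Initially all nodes are active and all clusters are singletons. Let $X^\circ$ be the graph on $V$ formed by the edges of $X$ that join different clusters.

For $\ell=n,n/2,n/4,\dots$, as long as $\ell\ge\ell_0$, repeat the following steps until neither produces a merger.

1. If a node has at least $b(\ell)$ neighbors in another cluster, merge the two clusters.

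2. Otherwise, solve the following linear program, in which $F$ ranges over the witnesses contained in $X^\circ$:
$$
\max\sum_Fy_F\quad\text{subject to}\quad w_{uv}:=\sum_{F\ni uv}y_F\le\min(x_u,x_v),\quad\sum_{u\in V}x_u\le1,\quad x,y\ge0.\tag{5.2}
$$
For each graph $Y_\tau=\{uv:w_{uv}>\tau\}$ with $\tau\ge0$, each $a\in\{1,\dots,n\}$, each $u\in V$ and each $0\le j<t$, list the nonempty upper level sets of (5.1). Suppose that one of them, $T$, satisfies
$$
|T|\le\ell^{1+\zeta},\qquad e_{X^\circ}(T)\ge\ell^{\delta+\epsilon/2}|T|.\tag{5.3}
$$
Then apply Lemma 4 to $X^\circ[T]$ and merge all clusters that meet the resulting subgraph.

At the end of scale $\ell$, output all clusters with more than $\ell/2$ nodes and remove them from $V$. After the last scale, output the remaining clusters.

There are fewer than $n$ mergers, the linear program has $O(n^r)$ variables, and there are at most $n^2$ distinct graphs $Y_\tau$. The running time is therefore polynomial.

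**Proof of Theorem 1.** We work on the event of Lemma 1 and assume (3.1) with $C\ge\max(2,\ell_0)$. We show by induction that, at the start of scale $\ell$, all blocks with more than $\ell$ nodes have been output, $V$ is the union of the other blocks, and each cluster lies inside a block. This is clear for $\ell=n$.

**No merger is wrong.** For Step 1 this follows from Lemma 1(ii), because active blocks have at most $\ell$ nodes.

In Step 2, let $G$ be the subgraph found and $T'$ its node set. Since $(1+\zeta)(\delta+\zeta)\le\delta+2\zeta<\delta+\epsilon/2$ and $\ell\ge\ell_0$, Lemma 4 and (5.3) give
$$
h(G)>b(\ell^{1+\zeta})\ge\max\{b(|T'|),\,b(\ell)\}.
$$
If no block contained more than half of $T'$, we would have
$$
2e_B(T')\ge\sum_Ae_G(T'\cap A,\,T'\setminus A)\ge h(G)\,|T'|,
$$
contrary to Lemma 1(i). So some block $A$ contains more than half of $T'$. If $T'\setminus A$ were nonempty, one of its nodes would have at least $h(G)$ neighbors in $A$, contrary to Lemma 1(ii). Hence $T'\subseteq A$.

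**No block is missed.** Let $A$ be a block of size $m\in(\ell/2,\ell]$. Suppose that $A$ is not yet a cluster and that Step 1 does not apply. We show that Step 2 produces a merger.

Write $h=h(A)$, so that $h\ge2m^{\delta+\epsilon}\ge\ell^{\delta+\epsilon}\ge b(\ell)$. If a cluster contained more than half of $A$, some other node of $A$ would have at least $h$ neighbors in it, and Step 1 would apply. Thus every cluster in $A$ has at most $m/2$ nodes. Summing over these clusters gives $e_{X^\circ}(A)\ge hm/2$.

By Lemma 2, $X^\circ[A]$ contains $hm/(2r^2)$ edge-disjoint witnesses. Give weight $1/m$ to each of them and to each node of $A$. This is feasible in (5.2), so the optimal value $\Sigma$ satisfies
$$
\Sigma\ge h/(2r^2)\ge\ell^{\delta+\epsilon}/(2r^2)\ge2 .
$$

Now consider the computed optimal solution. By Lemma 1(iii), each witness contains a within-block edge. Hence the weights $w_{uv}$ of within-block edges sum to at least $\Sigma$, while all weights sum to at most $r^2\Sigma/2$.

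For an active block $A'$, let $S_{A',\tau}=\{u\in A':x_u>\tau\}$. Both ends of every edge of $Y_\tau$ have $x_u>\tau$. Therefore
$$
\int_0^\infty\sum_{A'}\left[2e_{Y_\tau}(S_{A',\tau})-\frac{\mathrm{vol}_{Y_\tau}(S_{A',\tau})}{r^2}-\frac\Sigma2|S_{A',\tau}|\right]d\tau\;\ge\;2\Sigma-\Sigma-\frac\Sigma2>0 .
$$
Consequently, some $Y=Y_\tau$ and some nonempty $S$ with $|S|\le\ell$ satisfy
$$
2e_Y(S)>\mathrm{vol}_Y(S)/r^2+\Sigma|S|/2 .
$$

Take $a=\lfloor\mathrm{vol}_Y(S)/|S|\rfloor$. Since $\mathrm{vol}_Y(S)\ge2e_Y(S)$, we have $\Sigma/4\le a\le n$ and $a|S|\le\mathrm{vol}_Y(S)\le2a|S|$. Thus $d(S)\le3a\ell$ and $2e_Y(S)\ge d(S)/(2r^2)$.

Lemma 3 applies with $c=1/(2r^2)$, and $\kappa^4\ge c^4(3\ell)^{-\zeta/2}$. It provides a listed set $T$ with
$$
|T|=O(\ell^{1+\zeta/2}),\qquad e_Y(T)/|T|=\Omega(\ell^{\delta+\epsilon-\zeta/2}),
$$
where the implied constants depend only on $\delta$ and $\epsilon$. Since $\ell\ge\ell_0$, this set satisfies (5.3). The subgraph from Lemma 4 contains an edge of $X^\circ$, so a merger occurs.

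**Conclusion.** At the end of scale $\ell$, the clusters with more than $\ell/2$ nodes are exactly the blocks with sizes in $(\ell/2,\ell]$. This completes the induction. Every block with at least two nodes has $|A|>h(A)\ge\ell_0$, so only singleton blocks remain after the last scale. ∎

### 5.2 Fisher information

Let $G$ be a graph, possibly with isolated nodes, and let $\pi$ be a partition of its nodes. Write $Z_{G,\pi}$ for the part of $Z_G(q)$ contributed by injections that place two nodes in the same block exactly when they lie in the same part of $\pi$. Call a part *closed* if no edge of $G$ leaves it.

**Lemma 5.** *If $\pi$ has $j$ closed parts, then $\mathbb E Z_{G,\pi}^2\le Cn^{j+|\pi|}q^{e_G(\pi)}$.*

On $\{0,1\}$, let $Q$ be the Bernoulli$(q)$ distribution, and let $\Delta$ be the signed measure with $\Delta(1)=1$ and $\Delta(0)=-1$. For a set $F$ of pairs, let $\Delta_F$ be the product measure with factor $\Delta$ on pairs in $F$ and factor $Q$ on all other pairs. The measures $Q,\Delta$ are dual to the functions $1,\,x-q$. Hence every signed measure $\nu$ on graphs with $L$ nodes has the expansion
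$$
\nu=\sum_Fm_F(\nu)\,\Delta_F,\qquad m_F(\nu)=\sum_g\nu(g)\prod_{e\in F}(g_e-q).\tag{5.4}
$$

Let $H$ be a graph with at most $2L$ nodes, none of them isolated. Define a signed measure $\sigma_H$ on graphs with $n$ nodes as follows. Put $P$ on each of $K-2$ blocks, put $\Delta$ on the edges of a copy of $H$ among the other $2L$ nodes, and put $Q$ on all remaining pairs. Then average over all relabelings of the nodes. Write $\|\sigma\|^2=\sum_x\sigma(x)^2/\mathbb P(x)$.

**Lemma 6.** *For large $n$, $\|\sigma_H\|^2\le C/\Phi_H$.*

**Proof of Theorem 2.**

**Part (b).** Let $H\in\mathcal H$. A term of $Z_H(q)$ that is not contained in one block includes a centered between-block variable and has mean zero. Hence $\mathbb EZ_H(q)=n\mu_H$.

The terms contained in single blocks form a sum of $K$ independent bounded variables. For every other partition $\pi$, no part is closed, because $H$ is connected. Lemma 5 therefore gives
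$$
\mathrm{Var}\,Z_H(q)\le C\Phi_H,\tag{5.5}
$$
which proves the first claim. Applied to a single edge, it gives $\hat q-q=O_{\mathbb P}(1/n)$.

Now let $H$ have no bridge, and expand
$$
Z_H(\hat q)=\sum_{F\subseteq E(H)}(q-\hat q)^{|F|}Z_{H-F}(q),
$$
where $H-F$ retains all nodes. For $F\ne\emptyset$, a partition $\pi$ has at most $|F|$ closed parts in $H-F$. This is clear if $|\pi|=1$. Otherwise, at least two edges of $F$ leave each closed part, and each edge meets at most two parts.

Only partitions with parts of size at most $L$ contribute. Since $q\ge1/n$, these satisfy $n^{|\pi|}q^{e_{H-F}(\pi)}\le n^{|F|}\Phi_H$. Lemma 5 yields $Z_{H-F}(q)=O_{\mathbb P}(n^{|F|}\sqrt{\Phi_H})$, which proves the second claim.

**Lower bound in (a).** Differentiate $\mathbb E_sZ_H(q)$, holding the centering $q$ fixed. Terms with two or more between-block edges have derivative zero. Terms inside a block contribute $n\mu_H(\dot P,q)$.

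If a term has exactly one between-block edge, that edge is a bridge and its two sides lie in distinct blocks. Each bridge contributes $K(K-1)L^2\dot q\,\mu_{H'}\mu_{H''}$. The derivative is therefore $ng_H$. The Cramér–Rao inequality and (5.5) give $n^2g_H^2\le CI\Phi_H$. Summing over the finite set $\mathcal H$ gives $cJ\le I$.

**Upper bound in (a).** By the product rule and symmetry, $\dot{\mathbb P}$ is the average over relabelings of a sum of two measures:

- $K$ times the measure in which $P$ is replaced by $\dot P$ on the first block;
- $\binom K2\dot q$ times the sum, over pairs joining the first two blocks, of the measure in which $Q$ is replaced by $\Delta$ on that pair.

Expand the measures on the first two blocks by (5.4). Since $m_\emptyset(\dot P)=0$, this expresses $\dot{\mathbb P}$ as a linear combination of boundedly many measures $\sigma_G$, where each $G$ has at least one edge. Every component of each $G$ belongs to $\mathcal H$, and the coefficients are $O(n\|\dot P\|_1+n^2|\dot q|)$.

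If $G$ is disconnected, then $\Phi_G\ge n^2$. By Lemma 6, these terms have total norm $O(\|\dot P\|_1+n|\dot q|)$.

Next fix a connected $H$, and let $\mathrm{aut}(H)$ be its number of automorphisms. The first measure gives $\sigma_H$ the coefficient $KL\,\mu_H(\dot P,q)/\mathrm{aut}(H)$. In the second measure, each bridge can be oriented in two ways, so the coefficient is
$$
\binom K2\dot q\;\frac{2L^2}{\mathrm{aut}(H)}\sum_{\text{bridges}}\mu_{H'}\mu_{H''}.
$$
The two coefficients sum to $ng_H/\mathrm{aut}(H)$. The triangle inequality and Lemma 6 now give
$$
\sqrt I=\|\dot{\mathbb P}\|\le C\sum_{H\in\mathcal H}\frac{n|g_H|}{\sqrt{\Phi_H}}+C\big(\|\dot P\|_1+n|\dot q|\big).\qquad∎
$$

## 6. Discussion

Dependence within small blocks does not raise the exponent of the computational threshold, provided that the blocks are well connected. When blocks have bounded size and recovery fails, the parameters can still be estimated at rates determined by subgraph counts.

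The results have limits. Both concern binary edges. Theorem 1 excludes dense between-block graphs, its optimality is conditional on a conjecture, and its running time has a large exponent when $\epsilon$ is small. Theorem 2 is unconditional, but it determines rates and not efficient constants. The corresponding rates for slowly growing blocks, which are still too small for exact recovery, remain open.

## Appendix A. Proofs of auxiliary results

**Proof of Lemma 1.** By [C.1], the probability that a set of at most $M$ pairs contains at least $s$ edges of $B$ is at most $(3Mq/s)^s$, provided that $s\ge3Mq$. For $1\le m\le n$,
$$
\frac{3qm}{b(m)}\le(m/n)^{1-\delta}m^{-\zeta}\le n^{-\zeta}.
$$
A given set of size $m$ therefore violates (i) with probability at most $n^{-\zeta mb(m)/2}\le n^{-4m}$. A given node and block violate (ii) with probability at most $n^{-8}$. A given witness with $v$ nodes and $e$ edges occurs in $B$ with probability at most $n^vq^e\le n^{-2}$, and there are boundedly many witnesses. A union bound gives total failure probability $O(n^{-2})$. ∎

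**Proof of Lemma 2.** Suppose that at least $dm/2$ edges remain. The average degree is then at least $m^{\delta+\epsilon}$. It stays above $m^{\delta+3\epsilon/4}$ after any $r$ nodes are deleted.

Repeated use of [18, Theorem 1.4] gives $\lceil4/\epsilon\rceil$ node-disjoint subgraphs. Each has $v\le r_0$ nodes and $e\ge v/(1-\delta-\epsilon/2)$ edges, so that $(1-\delta)e\ge v+\epsilon/2$. Their union is a witness. Delete its edges, of which there are at most $r^2/2$, and repeat. This can be done at least $dm/r^2$ times. ∎

**Proof of Lemma 3.** All norms in this proof are Euclidean. The symmetric matrix $M=D^{-1/2}YD^{-1/2}$ has nonnegative entries and norm at most $1$. For $f=D^{1/2}\mathbf 1_S$ we have $f^\top Mf\ge c\|f\|^2$. Jensen's inequality for the spectral measure gives $\|M^tf\|\ge c^t\sqrt{d(S)}$.

Since $f=\sum_{u\in S}d_uD^{-1/2}\mathbf 1_u$, there is $u\in S$ for which the vectors $f_j=M^jD^{-1/2}\mathbf 1_u$ satisfy $\|f_t\|\ge c^t/\sqrt{d(S)}$. Also $\|f_0\|\le a^{-1/2}$, so $\|f_t\|\ge\kappa^t\|f_0\|$. Choose $j<t$ with $\|f_{j+1}\|\ge\kappa\|f_j\|$.

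Put $g=f_j+f_{j+1}$ and $W=\|g\|^2$. Nonnegativity gives
$$
c^{2t}/d(S)\le W\le4\|f_j\|^2,\qquad g^\top Mg\ge2\|f_{j+1}\|^2\ge\kappa^2W/2 .
$$
The vector $\varphi=D^{-1/2}g$ is the one in (5.1). The columns of $YD^{-1}$ sum to at most $1$, so
$$
\sum_vd_v\varphi_v\le2,\qquad\sum_vd_v\varphi_v^2=W,\qquad\sum_{vw\in Y}\varphi_v\varphi_w\ge\kappa^2W/4 .
$$
Since $\sum_{vw\in Y}\max(\varphi_v,\varphi_w)^2\le W$, the Cauchy–Schwarz inequality gives $\sum_{vw\in Y}\min(\varphi_v,\varphi_w)^2\ge\kappa^4W/16$.

Let $T_y=\{v:\varphi_v^2>y\}$. Then
$$
\int_0^\infty e_Y(T_y)\,dy\ge\frac{\kappa^4W}{16},\qquad\int_0^\infty d(T_y)\,dy=W,\qquad2e_Y(T_y)\le d(T_y)\le\frac2{\sqrt y}.
$$
With $\sqrt{y_0}=\kappa^4W/64$, the interval $(0,y_0)$ contributes at most $\kappa^4W/32$ to the first integral, and a positive amount to the second. Hence some $y\ge y_0$ has $e_Y(T_y)>\kappa^4d(T_y)/32$. For this set,
$$
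a|T_y|\le d(T_y)\le\frac{128}{\kappa^4W}\le384\,\kappa^{-4}c^{-2t}a\ell .
$$
Both claims follow. ∎

**Proof of Lemma 4.** The conductance of a cut is its number of edges divided by the smaller of the two volumes. We use Cheeger's inequality in its algorithmic form: in a connected graph with minimum conductance $\psi$, a cut of conductance at most $3\sqrt\psi$ can be found in polynomial time.

Let $\psi_0=1/(8\log_2m)$, and let $E\ge dm$ be the initial number of edges. Repeatedly delete nodes of degree less than $d/2$. Whenever the algorithm above finds a cut of conductance at most $\psi_0$ in a component, delete the edges of that cut.

Node deletions remove fewer than $E/2$ edges in total. To bound the other deletions, consider the sum of $\mathrm{vol}\cdot\log_2\mathrm{vol}$ over components. It is initially at most $4E\log_2m$ and never increases. A cut with smaller volume $x$ lowers it by at least $x$ and removes at most $\psi_0x$ edges. Cuts therefore remove at most $E/2$ edges.

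Some component $G$ thus survives. It has minimum degree at least $d/2$ and conductance at least $\psi_0^2/9$. Hence $h(G)\ge d\psi_0^2/18$. ∎

**Proof of Lemma 5.** Condition on the blocks. Each term of $Z_{G,\pi}$ has second moment at most $q^{e_G(\pi)}$. Two terms are orthogonal unless their non-closed parts occupy the same set of blocks. Otherwise, a centered between-block variable occurs in exactly one of them. Since blocks have at most $L$ nodes, there are $O(n^{|\pi|-j}n^{2j})$ remaining pairs of terms. The Cauchy–Schwarz inequality finishes the proof. ∎

**Proof of Lemma 6.** Fix a partition $\pi$ attaining $\Phi_H$, with parts $V_1,\dots,V_k$, and let $F_i=H[V_i]$.

Using (4.1), let $\mathbb M_m$ be the distribution with $m$ uniformly placed disjoint blocks drawn from $R$, and with $Q$ on all other pairs. Let $\sigma_{H,m}$ be defined like $\sigma_H$, but with $m$ blocks drawn from $R$ in place of $K-2$ blocks drawn from $P$. If $\beta_K$ is the Binomial$(K,1-\gamma)$ mass function, then
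$$
\mathbb P=\sum_m\beta_K(m)\,\mathbb M_m,\qquad\sigma_H=\sum_m\beta_{K-2}(m)\,\sigma_{H,m}.
$$

Suppose that $m+k\le K$. Generate $X$ from $\mathbb M_{m+k}$, retaining the latent blocks and a random ordering of the nodes in each. For an ordered tuple $\mathbf j=(j_1,\dots,j_k)$ of distinct blocks, embed $V_i$ in the first $|V_i|$ nodes of block $j_i$, and set
$$
U_{\mathbf j}=\prod_{i=1}^k\frac{\Delta_{F_i}}{R}(X_{j_i})\;\prod_{e\text{ crossing }\pi}\frac{X_e-q}{q(1-q)} .
$$
Here $X_{j_i}$ is the subgraph of block $j_i$, and $e$ ranges over the embedded edges of $H$ between parts. The factors of the last product equal $\Delta/Q$. Therefore
$$
\mathbb E\,[U_{\mathbf j}\mathbf 1\{X=x\}]=\sigma_{H,m}(x),\qquad\mathbb EU_{\mathbf j}^2\le Cq^{-e_H(\pi)} .
$$

Tuples using different sets of blocks give orthogonal variables. To see this, take a block $j_i$ used by only one of them. If an edge of $H$ leaves $V_i$, its centered variable occurs only once in the product. If not, $F_i$ has an edge, and the independent factor $\Delta_{F_i}/R$ has mean zero.

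Let $\bar U$ be the average of the $U_{\mathbf j}$. Then $\sigma_{H,m}/\mathbb M_{m+k}=\mathbb E[\bar U\mid X]$, and hence
$$
\sum_x\frac{\sigma_{H,m}(x)^2}{\mathbb M_{m+k}(x)}\le\mathbb E\bar U^2\le C(m+1)^{-k}q^{-e_H(\pi)}.\tag{A.1}
$$

Call $m$ typical if $|m-(1-\gamma)K|\le\gamma K/2$. For typical $m$, both $m$ and $K-m$ are of order $K$, so $\beta_{K-2}(m)/\beta_K(m+k)\le C$. Apply $(\sum a_m)^2/\sum b_m\le\sum a_m^2/b_m$ with $a_m=\beta_{K-2}(m)\sigma_{H,m}(x)$ and $b_m=\beta_K(m+k)\mathbb M_{m+k}(x)$. Together with (A.1), this gives
$$
\Big\|\sum_{m\text{ typical}}\beta_{K-2}(m)\,\sigma_{H,m}\Big\|^2\le CK^{-k}q^{-e_H(\pi)}\le C/\Phi_H .
$$

For the other values of $m$, repeat the construction with any partition of $H$ into two parts of size at most $L$. We have $\beta_{K-2}(m)/\beta_K(m+2)\le C$ for all $m\le K-2$. Their contribution therefore has squared norm at most $Cq^{-e(H)}$ times the binomial probability of an atypical value, where $e(H)$ is the number of edges of $H$. This is exponentially small in $n$, whereas $\Phi_H\le n^{2L}$. The triangle inequality completes the proof. ∎

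**Proof of Corollary 1.** Consider a block of size $m$, and write $p=p_k$. Revealing its edge variables one at a time shows that it can be coupled to contain $G(m,p)$. By Chernoff's bound, a given set of $s\le m/2$ nodes has fewer than $ps(m-s)/2$ edges to the rest of the block with probability at most $\exp(-pms/16)\le n^{-4s}$. A union bound over sets and blocks gives $h(A_k)\ge p_k|A_k|/4$ for all these blocks, except with probability $O(n^{-3})$. Now apply Theorem 1. ∎

**Proof of Corollary 2.** Let $N=\binom L2$. Write $H_1$ for the complete graph on $L$ nodes and $H_2$ for that graph with one edge removed. Neither has a bridge.

*Upper bound.* A partition into $k\ge2$ parts cuts at least
$$
(k-1)(L-k/2)-1\;\ge\;(N-1)\frac{k-1}{L-1}
$$
edges of $H_2$. Since $N-1=(L-2)(L+1)/2$, it follows that
$$
\Phi_{H_1}\le\Phi_{H_2}=\max\{n,\;n^Lq^{N-1}\}\asymp n^2r_n^2 .
$$

Consider the map $M(\theta,q)=(\mu_{H_1},\mu_{H_2})$. At $q=0$ it is an invertible linear function of $(P_\theta(H_1),P_\theta(H_2))$. All edges of $H_1$ and $H_2$ are transitive, so
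$$
\log\frac{P_\theta(H_1)}{P_\theta(H_2)}=\theta_1+\theta_2 .
$$
With $\theta_1+\theta_2$ fixed, the derivative of $\log P_\theta(H_1)$ in $\theta_2$ is the expected number of non-transitive edges, which is positive. Thus $M(\cdot,0)$ is injective with nonsingular Jacobian, and hence bi-Lipschitz on $\Theta$. The same holds uniformly for small $q$, because $M(\cdot,q)-M(\cdot,0)$ has Lipschitz constant $O(q)$.

Let $\hat\theta$ minimize the distance from $M(\theta,\hat q)$ to $(Z_{H_1}(\hat q),Z_{H_2}(\hat q))/n$ over a grid of mesh $1/n$ in $\Theta$. Theorem 2(b) and $\hat q-q=O_{\mathbb P}(1/n)$ give $\|\hat\theta-\theta\|=O_{\mathbb P}(r_n)$.

*Lower bound.* Put $\omega=L-\alpha(N-1)$. We claim that every $H\in\mathcal H$ other than $H_1$ and the single edge satisfies
$$
\Phi_H\ge\min\{n^2,\;\max(n,n^\omega)\}.\tag{A.2}
$$
Since $\Phi_H\ge n$, we may assume $\omega>1$. Then $\alpha<(L-1)/(N-1)<1/2$. Let $H$ have $v$ nodes.

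- If $v=L$, the partition into singletons gives $\Phi_H\ge n^\omega$.
- If $3\le v\le L-1$, it gives the exponent $v-\alpha\binom v2$. At $\alpha=2/(L+1)$, where $\omega=2$, this exponent equals $v(L+2-v)/(L+1)\ge2$. For smaller $\alpha$ it remains at least $2$. For larger $\alpha$ it decreases more slowly than $\omega$.
- If $v>L$, remove a bridge that leaves two pieces of size at most $L$. The larger piece $H'$ has at least three nodes, and $\Phi_H\ge nq\,\Phi_{H'}\ge n^\alpha\Phi_{H'}$. If $H'=H_1$, this is at least $n^\omega$. Otherwise, the previous cases apply to $H'$.

This proves (A.2).

Start at an interior point of $\Theta$, with $q=\tfrac32n^{-\alpha}$. Move $\theta$ at unit speed perpendicular to $\nabla_\theta\mu_{H_1}(P_\theta,q)$, so that $g_{H_1}=0$. At the same time, move $q$ so that $g_H=0$ for the single edge. This requires $\dot q=O(1/n)$.

The resulting differential equation has uniformly bounded derivatives. For some fixed $s_0>0$ and all $s\le s_0$, its solution stays in the parameter set and satisfies $\|\theta_s-\theta_0\|\ge s/2$.

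Along this curve, Theorem 2(a) and (A.2) give $I\le C/\min(1,r_n)^2$. Therefore
$$
\|\mathbb P_s-\mathbb P_0\|_1\le\int_0^s\sqrt I\le\frac{Cs}{\min(1,r_n)} .
$$
Taking $s$ to be a small constant times $\min(1,r_n)$ makes the total variation distance at most $1/2$. Le Cam's two-point inequality gives the lower bound. Finally, $r_n\to0$ if and only if $\alpha>2/(L+1)$. ∎

## References

[1] Ailon, N., Chen, Y. and Xu, H. (2013). Breaking the small cluster barrier of graph clustering. *ICML*.

[2] Arora, S., Barak, B. and Steurer, D. (2015). Subexponential algorithms for unique games and related problems. *J. ACM* 62.

[3] Babkin, S., Stewart, J. R., Long, X. and Schweinberger, M. (2020). Large-scale estimation of random graph models with local dependence. *Comput. Statist. Data Anal.* 152.

[4] Bhaskara, A., Charikar, M., Chlamtáč, E., Feige, U. and Vijayaraghavan, A. (2010). Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. *STOC*.

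[5] Bhaskara, A., Jha, A. V., Kapralov, M., Manoj, N. S., Mazzali, D. and Wrzos-Kaminska, W. (2024). On the robustness of spectral algorithms for semirandom stochastic block models. arXiv:2412.14315.

[6] Bickel, P. J., Chen, A. and Levina, E. (2011). The method of moments and degree distributions for network models. *Ann. Statist.* 39.

[7] Bubeck, S., Ding, J., Eldan, R. and Rácz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49.

[8] Bukh, B. and Conlon, D. (2018). Rational exponents in extremal graph theory. *J. Eur. Math. Soc.* 20.

[9] Carpentier, A., Giraud, C. and Verzelen, N. (2025). Phase transition for stochastic block model with more than $\sqrt n$ communities. arXiv:2509.15822.

[10] Carpentier, A., Giraud, C. and Verzelen, N. (2025). Phase transition for stochastic block model with more than $\sqrt n$ communities (II). arXiv:2511.21526.

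[11] Chandrasekhar, A. G. and Jackson, M. O. (2025). A network formation model based on subgraphs. *Rev. Econom. Stud.*

[12] Charikar, M. (2000). Greedy approximation algorithms for finding dense components in a graph. *APPROX*.

[13] Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. *Ann. Statist.* 41.

[14] Chin, B., Mossel, E., Sohn, Y. and Wein, A. S. (2025). Stochastic block models with many communities and the Kesten–Stigum bound. arXiv:2503.03047.

[15] Chlamtáč, E., Dinitz, M. and Krauthgamer, R. (2012). Everywhere-sparse spanners via dense subgraphs. *FOCS*.

[16] Frank, O. and Strauss, D. (1986). Markov graphs. *J. Amer. Statist. Assoc.* 81.

[17] Hunter, D. R. and Handcock, M. S. (2006). Inference in curved exponential family models for networks. *J. Comput. Graph. Statist.* 15.

[18] Janzer, O., Sudakov, B. and Tomon, I. (2022). Small subgraphs with large average degree. arXiv:2207.02170.

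[19] Kannan, R., Vempala, S. and Vetta, A. (2004). On clusterings: good, bad and spectral. *J. ACM* 51.

[20] Makarychev, K., Makarychev, Y. and Vijayaraghavan, A. (2012). Approximation algorithms for semi-random graph partitioning problems. arXiv:1205.2234.

[21] Schweinberger, M. (2020). Consistent structure estimation of exponential-family random graph models with block structure. *Bernoulli* 26. arXiv:1702.07801.

[22] Schweinberger, M. and Handcock, M. S. (2015). Local dependence in random graph models: characterization, properties and statistical inference. *J. R. Stat. Soc. Ser. B* 77.

[23] Schweinberger, M. and Stewart, J. R. (2020). Concentration and consistency results for canonical and curved exponential-family models of random graphs. *Ann. Statist.* 48.

[24] Sohn, Y. and Wein, A. S. (2025). Sharp phase transitions in estimation with low-degree polynomials. *STOC*.

[25] Stewart, J. R. (2024). Rates of convergence and normal approximations for estimators of local dependence random graph models. arXiv:2404.11464.

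[26] Wee, T. L. H. and Mao, C. (2025). Cluster expansion of the log-likelihood ratio: optimal detection of planted matchings. Preprint.
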